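\documentclass[12pt, notitlepage]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Approximation by polynomials with all zeros on a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
MacLane and Korevaar proved that a zero-free holomorphic function inside a Jordan curve is a
limit of polynomials whose zeros all lie on the curve. For functions that stay continuous and
zero-free up to the boundary, we find the best rate of convergence on every quasicircle, up to a
constant factor in the exponent. The error in degree $N$ decays geometrically for every convex
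curve, but only like $\exp(-cN^{1/3})$ for an L-shaped polygon.
\end{abstract}

\maketitle

\section{Introduction.}

Equal charges at points $z_1,\dots,z_N$ of the plane create a field of strength $|P'/P|$, where
$P$ is a polynomial with these zeros. If the charges are evenly spaced on the unit circle, then
$P(z)=1-z^N$, and the field inside is exponentially small. How well can $N$ equal charges shield
the inside of some other curve? More generally, how well can a given function be approximated
there by polynomials with all their zeros on the curve? MacLane \cite{MacLane} (for rectifiable
curves) and Korevaar \cite{Korevaar} (in general) showed that every zero-free holomorphic
function is a locally uniform limit of such polynomials. In this paper we determine the rate of
convergence for a class of curves that includes polygons and snowflakes.

Let $\Gamma$ be a Jordan curve with interior $D$ and exterior $G$, and suppose that $0\in D$. For
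a function $f$ on $D$ and a compact set $E\subset D$, put
$$
\varepsilon_N(f,E)=\inf_P\ \max_{z\in E}|P(z)-f(z)|,
$$
where $P$ runs over the polynomials of degree exactly $N$ with all zeros on $\Gamma$. Repeated
zeros are allowed. We shall assume that $\Gamma$ is a \emph{quasicircle}, that is, the image of a
circle under a quasiconformal homeomorphism of the plane. Equivalently, any two points of
$\Gamma$ bound an arc whose diameter is at most a constant times their distance.

Two probability measures on $\Gamma$ govern the answer. The first is the equilibrium measure
$\mu$, which is the harmonic measure of $G$ at infinity. The second is the harmonic measure
$\omega$ of $D$ at $0$. Informally, the zeros of a good approximation have density $N\mu$, while
an error of size $e^{-n}$ calls for a zero on every arc whose $\omega$-measure is much larger than
$1/n$. These demands conflict on arcs that are exposed to the inside and sheltered from the
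outside. We therefore define $R(N)$ by
$$
\frac1{R(N)}=\max\Big\{\omega(I):\ I\text{ is an arc of }\Gamma\text{ with }\mu(I)=\frac1N\Big\}.
$$
We shall see that $N^a\ll R(N)\le N$ for some $a>0$ depending on $\Gamma$.

\begin{theorem}\label{thm1}
Let $\Gamma$ be a quasicircle, and let $f$ be continuous and nowhere zero on $\overline D$ and
holomorphic in $D$. Let $E\subset D$ be compact, with nonempty interior. There are positive
constants $c$ and $C$ such that, for all large $N$,
$$
\exp(-CR(N))\le\varepsilon_N(f,E)\le\exp(-cR(N)).
$$
\end{theorem}

The case $f=1$ answers the question about shielding: the least possible value of $\max_E|P'/P|$
obeys bounds of the same form. For the upper bound use Cauchy's estimate on a slightly larger
compact set, and for the lower bound integrate $P'/P$ within a disk contained in $E$.

One may also ask that the field vanish to high order at the origin. This amounts to the
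vanishing of power sums of the reciprocals of the zeros. For $0<\delta\le1$ put
$$
m(\delta)=\min\{\mu(I):\ I\text{ is an arc of }\Gamma\text{ with }\omega(I)=\delta\}.
$$

\begin{theorem}\label{thm2}
For each quasicircle $\Gamma$ there are positive constants $c$ and $C$ such that, for all
$n,N\ge1$, the system
\begin{equation}\label{system}
z_1^{-k}+\cdots+z_N^{-k}=0\qquad(1\le k\le n)
\end{equation}
has a solution with every $z_j\in\Gamma$ if $N\ge C/m(1/n)$, and has none if $N<c/m(1/n)$.
\end{theorem}

The rate in Theorem \ref{thm1} is easy to compute for familiar curves.

\begin{corollary}\label{cor}
Keep the hypotheses of Theorem \ref{thm1}.

\noindent{\rm(i)} The error $\varepsilon_N(f,E)$ decays geometrically if and only if
$\omega\le C\mu$ for some constant $C$. This is so for every convex curve, and for every curve of
class $C^{1,\eta}$ with $\eta>0$.

\noindent{\rm(ii)} If $\Gamma$ is a nonconvex polygon with largest interior angle $\pi\alpha$, then
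$$
\log\frac1{\varepsilon_N(f,E)}\asymp N^{(2-\alpha)/\alpha}.
$$
\end{corollary}

Thus a square can be shielded exponentially well, despite its corners. A single re-entrant right
angle, on the other hand, lowers the exponent from $N$ to $N^{1/3}$, however the charges are
placed.

Korevaar and Geveci \cite{KG} obtained exponentially small fields for analytic curves, and
Korevaar and Kortram \cite{KK} studied the fields of charges in equilibrium on smooth curves. For
approximation in the disk see \cite{RS}, and for density theorems with more general constraints on
the zeros see \cite{Borodin}. To our knowledge, geometric decay was previously known only for
analytic curves, and the optimal rate had not been found for any polygon. We do not determine the
best constants in Theorem \ref{thm1}, and we do not treat curves with cusps.

Theorem \ref{thm2} belongs to the theory of quadrature with equal weights, where Bernstein
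\cite{Bernstein} found that degree $n$ on an interval requires about $n^2$ nodes. The link with
shielding was developed on the sphere by Korevaar and Meyers \cite{KM}, whose conjecture was proved
by Bondarenko, Radchenko and Viazovska \cite{BRV}. The result closest to ours is that of Gilboa and
Peled \cite{GP}, who found the order of the least number of nodes for doubling weights on an
interval or a circle. They combined an $L^1$ Bernstein inequality with a topological method of Kane
\cite{Kane}, and our upper bound follows the same plan. Here, however, the curve need not be
rectifiable, and the real test functions are harmonic, so that they cannot be multiplied together.
Our lower bound rests on a local equidistribution argument of the kind that goes back to
Erd\H os and Tur\'an \cite{ET}; for discrepancy theorems on quasicircles see \cite{AB}.

\section{Quasicircles and their harmonic measures.}

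Unless we say otherwise, implied constants depend only on $\Gamma$ and its position relative to the
origin. We need two standard facts, for which see \cite{Ahlfors}, Chapter 3 of \cite{AIM}, and
Chapter 5 of \cite{Pom2}. First, a $K$-quasiconformal homeomorphism $\Theta$ of $\mathbb C$ is
quasisymmetric. In particular, for sets $S\subset S'$ of positive finite diameter,
\begin{equation}\label{qs}
\Big(\frac{\diam S}{\diam S'}\Big)^{1/a}\ll\frac{\diam\Theta(S)}{\diam\Theta(S')}
\ll\Big(\frac{\diam S}{\diam S'}\Big)^{a},
\end{equation}
where $a\in(0,1]$ and the implied constants depend only on $K$. Second, the conformal maps of the
inside and the outside of a quasicircle (the latter fixing infinity) extend to quasiconformal
homeomorphisms of $\mathbb C$. If the curve is a $K$-quasiconformal image of a circle, the exterior
map has a $K^2$-quasiconformal extension.

Let $\psi$ map the unit disk conformally onto $D$ with $\psi(0)=0$, and extend it in this way. Write
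$\Gamma_t$ for the image of the circle $|\zeta|=1-t$. For $0\le t\le1/2$, let $\Phi_t$ be the
extended conformal map of the exterior of $\Gamma_t$ onto $|w|>1$. The maps $\psi$, $\psi^{-1}$ and
$\Phi_t\circ\psi$ then satisfy \eqref{qs} with one choice of constants, independent of $t$.

Taking $\Theta=\Phi_0\circ\psi$ in \eqref{qs} compares $\mu$ with $\omega$ on nested arcs. For
positive integers $k$ it follows that
\begin{equation}\label{mdouble}
k^{-1/a}m(\delta)\ll m(\delta/k)\le m(\delta)/k,
\end{equation}
where the second inequality comes from cutting an arc into $k$ parts. Both measures are nonatomic
and give positive mass to every arc, so the definitions give
\begin{equation}\label{inverse}
m(1/R(N))=1/N.
\end{equation}
Since $m(\delta)\gg\delta^{1/a}$, we obtain $R(N)\gg N^a$. Cutting $\Gamma$ into $N$ arcs of equal
$\mu$-measure shows that $R(N)\le N$.

Given a large integer $M$, put $\zeta_j=e^{2\pi ij/M}$, with $j$ taken modulo $M$. The rays through
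these points cut each circle about $0$ into $M$ half-open \emph{pieces}, and we use the same word
for their images on $\Gamma_t$. Let $I_j$ be the $j$th piece of $\Gamma$, and put
$$
\rho_j=\diam I_j,\qquad \mu_j=\mu(I_j)\ge m(1/M).
$$
Let $\langle j-l\rangle$ denote one plus the cyclic distance from $j$ to $l$. By \eqref{qs},
\begin{equation}\label{slow}
\rho_j\ll\langle j-l\rangle^{1/a}\rho_l,\qquad \mu_j\ll\langle j-l\rangle^{1/a}\mu_l.
\end{equation}
Also, if $z$ is on the $j$th piece of $\Gamma_{s/M}$ with $s\in\{-1,1,2\}$, then \eqref{qs} gives
\begin{equation}\label{distances}
\dist(z,\Gamma)\asymp\dist(z,\Gamma_{3/M})\asymp\rho_j,\qquad
\dist(z,I_l)\gg\langle j-l\rangle^a\rho_j.
\end{equation}
Finally, if $\zeta$ is on the $j$th piece of the circle of radius $1-s/M$, with $1\le s<M$, then
$\dist(\psi(\zeta),\Gamma)\ll s^{1/a}\rho_j$, and Koebe's theorem yields
\begin{equation}\label{koebe}
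|\psi'(\zeta)|\ll Ms^{1/a}\rho_j.
\end{equation}
In particular the $j$th pieces of $\Gamma_{1/M}$ and $\Gamma_{2/M}$ have length $O(\rho_j)$.

The next lemma describes the Poisson kernel outside $\Gamma_t$.

\begin{lemma}\label{poisson}
Let $0\le t\le1/2$. Let $J_j$ be the image under $\Phi_t$ of the $j$th piece of $\Gamma_t$, and let
$2\pi b_j$ be its length. Let $d_{jl}$ be the sum of the $b$'s over the shortest run of consecutive
indices containing $j$ and $l$ (in case of a tie, the smaller sum).

\noindent{\rm(i)} We have $b_j\ll\langle j-l\rangle^{1/a}b_l$, and for every $l$ and $L\ge1$,
\begin{equation}\label{tails}
\sum_{j:\ \langle j-l\rangle\ge L}\frac{b_j(b_j+b_l)}{d_{jl}^2}\ll L^{-a}.
\end{equation}

\noindent{\rm(ii)} Suppose that $|\zeta|>1-t$ and $|\zeta-(1-t)\zeta_j|\ll1/M$, and put
$w=\Phi_t(\psi(\zeta))$. The harmonic measure of $J_l$ at $w$ is $O(b_jb_l/d_{jl}^2)$. If moreover
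$|\zeta|\ge1-t+1/M$, then
\begin{equation}\label{kernel}
\frac{|w|^2-1}{|w-\xi|^2}\asymp\frac{b_j}{d_{jl}^2}\qquad(\xi\in J_l).
\end{equation}
\end{lemma}

\begin{proof}
We apply \eqref{qs} to $\Phi_t\circ\psi$, noting that the length of a circular arc is comparable to
its diameter. The first assertion is immediate. For \eqref{tails}, consider the indices with
$2^s\le\langle j-l\rangle<2^{s+1}$, and let $\Delta$ be the sum of all $b_j$ with
$\langle j-l\rangle<2^{s+1}$. For these indices $d_{jl}\gg\Delta$ and $b_j+b_l\ll2^{-as}\Delta$.
They therefore contribute $O(2^{-as})$, and we sum over $s$.

In (ii) we always have $|w|-1\ll b_j$. Suppose that $|\zeta|\ge1-t+1/M$, or that
$\langle j-l\rangle$ exceeds a suitable constant. Then each point of the $l$th piece of the circle
of radius $1-t$ is at distance $\asymp\langle j-l\rangle/M$ from $\zeta$. This is comparable to the
diameter of the set formed by $\zeta$ and the pieces from $j$ to $l$, so that $|w-\xi|\asymp d_{jl}$
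for $\xi\in J_l$. The bound for harmonic measure follows, since it is trivial when
$\langle j-l\rangle$ is bounded. When $|\zeta|\ge1-t+1/M$, minimizing $|w-\xi|$ over the whole unit
circle gives $|w|-1\asymp b_j$, which proves \eqref{kernel}.
\end{proof}

Note that $b_j=\mu_j$ when $t=0$.

\section{Sums over the zeros.}

If all the zeros of $P$ lie on $\Gamma$, then $\log P$ has a holomorphic branch in $D$. Both halves
of Theorem \ref{thm1} use the following way of recovering sums over the zeros from this branch. It
is a contour form of the identity between power sums and Fourier coefficients of $\log|P|$ used by
Soundararajan \cite{Sound} on the unit circle.

\begin{lemma}\label{identity}
Let $P$ have zeros $z_1,\dots,z_N\in\Gamma$, and let $0<t<1$. If $F$ is holomorphic on and outside
$\Gamma_t$, including at infinity, then
$$
\sum_{j=1}^NF(z_j)-NF(\infty)=\frac1{2\pi i}\int_{\Gamma_t}F'(z)\log P(z)\,dz.
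$$
\end{lemma}

\begin{proof}
The integral of $FP'/P$ over a large circle is $2\pi iNF(\infty)$. Shrinking the circle to
$\Gamma_t$ picks up the residues $F(z_j)$. Now integrate by parts.
\end{proof}

For the upper bound we shall take $F$ in the complex span $\mathcal V_n$ of
$z^{-1},\dots,z^{-n}$. For the lower bound $\re F$ will be a Poisson kernel.

\section{Jensen's inequality and a bound for the test functions.}

Throughout this section $n$ is large, $M=n$, and $d_{jl}$ refers to $t=0$. Put
$y_j=\psi((1+1/n)\zeta_j)\in G$ and $r_j=\frac12\dist(y_j,\Gamma)\asymp\rho_j$. By \eqref{qs} we
may fix a constant $B>1$ such that the disk $|z-y_j|\le Br_j$ contains both $I_j$ and the $j$th piece
of $\Gamma_{1/n}$. Given $p\in\mathcal V_n$, let $s_j$, $S_j$ and $S_j^*$ be the maxima of $|p'|$ on
the closed disks about $y_j$ of radii $r_j$, $Br_j$ and $B^2r_j$. Every $z$ in the largest of these
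disks satisfies
\begin{equation}\label{near}
|\psi^{-1}(z)-\zeta_j|\ll1/n,
\end{equation}
so the disks avoid the pole at $0$.

\begin{lemma}\label{bernstein}
For $p\in\mathcal V_n$ and $h=\re p$ we have
$$
\sum_j\mu_j\rho_jS_j\ll\int_\Gamma|h|\,d\mu.
$$
\end{lemma}

The proof passes from the small disks to the larger ones by a propagation of smallness, much as in
Kovrijkine's treatment \cite{Kov} of the Logvinenko--Sereda theorem.

\begin{proof}[Proof of Lemma \ref{bernstein}]
Assume that $p\ne0$, and write $W_j=\mu_j\rho_j$. The function $h$ is harmonic in $G$, including at
infinity, and $|\nabla h|=|p'|$. The interior gradient estimate, Harnack's inequality for the Poisson
integral of $|h|$, and \eqref{kernel} give
$$
\rho_js_j\ll\max_{|z-y_j|\le3r_j/2}|h(z)|\ll\sum_l\frac{\mu_j}{d_{jl}^2}\int_{I_l}|h|\,d\mu.
$$
Multiply by $\mu_j$ and sum over $j$. By \eqref{tails} with $L=1$,
\begin{equation}\label{small}
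\sum_jW_js_j\ll\int_\Gamma|h|\,d\mu.
\end{equation}

Next take $z\notin\Gamma$ with $|z-y_j|\le B^2r_j$, and let $\omega_z$ be the harmonic measure at $z$
of the side of $\Gamma$ containing $z$. We claim that
\begin{equation}\label{pj}
\log|p'(z)|\le\sum_l\omega_z(I_l)\log S_l+O(1).
\end{equation}
For $z\in G$ this holds because $\log|p'|$ is subharmonic there. For $z\in D$ it holds because
$\zeta^{n+1}p'(\psi(\zeta))$ is holomorphic in the unit disk and continuous on its closure, while
$|\psi^{-1}(z)|^{n+1}\gg1$ by \eqref{near}. Further, \eqref{near} and Lemma \ref{poisson} show that
$$
\omega_z(I_l)\ll\kappa_{jl},\qquad\text{where}\qquad
\kappa_{jl}=\frac1{\langle j-l\rangle^2}+\frac{\mu_j\mu_l}{d_{jl}^2}.
$$
The matrix $\kappa$ is symmetric, and $\sum_l\kappa_{jl}(1+\log\langle j-l\rangle)\ll1$ by
\eqref{tails}. In view of \eqref{slow}, the sum $\sum_l\omega_z(I_l)\log(W_j/W_l)$ is therefore
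bounded. Adding $\log W_j$ to \eqref{pj} and using Jensen's inequality, we find that
$$
W_j|p'(z)|\ll\exp\Big(\sum_l\omega_z(I_l)\log(W_lS_l)\Big)\ll\sum_l\kappa_{jl}W_lS_l.
$$
By continuity the same bound holds for $W_jS_j^*$, and so $\sum_jW_jS_j^*\ll\sum_jW_jS_j$.

Hadamard's three circles theorem gives $S_j^2\le s_jS_j^*$. By Cauchy--Schwarz,
$$
\Big(\sum_jW_jS_j\Big)^2\le\sum_jW_js_j\sum_jW_jS_j^*\ll\sum_jW_js_j\sum_jW_jS_j.
$$
Cancelling a factor and using \eqref{small} proves the lemma.
\end{proof}

Since $h$ has mean zero, its $L^1$ norm is twice the integral of its positive part. As in
\cite{Sound}, this allows us to work with a bound on one side only. In fact a bound at $O(n)$ points
is enough.

\begin{proposition}\label{onesided}
There is a positive integer $q$, depending only on $\Gamma$, with the following property. Let $n$ be
large, and put $Q=qn$ and $\gamma(s)=\psi(e^{2\pi is/Q})$. For $p\in\mathcal V_n$ and $h=\re p$, set
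$$
H(h)=\max_{v=1,\dots,Q}h(\gamma(v)),\qquad V(h)=\sum_{v=1}^{Q}\osc\big(h;\gamma([v,v+1])\big),
$$
where $\osc$ denotes the maximum minus the minimum. Then $H(h)\ge0$, and
$$
V(h)+\int_{\Gamma_{1/n}}|p'(z)|\,|dz|\ll\frac{H(h)}{m(1/n)}.
$$
\end{proposition}

\begin{proof}
The points $\gamma(v)$ cut $I_j$ into $q$ arcs. By \eqref{qs} each has diameter $O(q^{-a}\rho_j)$, so
the oscillation of $h$ on it is $O(q^{-a}\rho_jS_j)$. Write $x^+=\max(x,0)$. Since
$\int h\,d\mu=h(\infty)=0$,
$$
\int_\Gamma|h|\,d\mu=2\int_\Gamma h^+d\mu\le2H(h)^++O\Big(q^{-a}\sum_j\mu_j\rho_jS_j\Big).
$$
By Lemma \ref{bernstein} we can fix $q$ so that the last term is at most $\frac12\int|h|\,d\mu$. Then
$\int|h|\,d\mu\le4H(h)^+$. If $H(h)$ were negative, $h$ would vanish on $\Gamma$, which is absurd.
So $H(h)\ge0$, and another use of Lemma \ref{bernstein} gives
$$
m(1/n)\sum_j\rho_jS_j\le\sum_j\mu_j\rho_jS_j\ll H(h).
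$$
Both $V(h)$ and the integral of $|p'|$ are $O(\sum_j\rho_jS_j)$, and the proposition follows.
\end{proof}

\section{An idea of Kane.}

Kane \cite{Kane} constructs quadrature formulas by sliding the nodes along a path, at a cost measured
by the total variation of the test functions. On a quasicircle this variation may be infinite. The
version below needs only the discrete variation $V(h)$.

Let $f$ be as in Theorem \ref{thm1}. Then $g=\log(f/f(0))$, normalized by $g(0)=0$, is continuous on
$\overline D$ and holomorphic in $D$. Write $\|g\|$ for its maximum modulus.

\begin{proposition}\label{construct}
There is a constant $C_0$, depending only on $\Gamma$, such that if $n$ is large and
$N\ge C_0(1+\|g\|)/m(1/n)$, then some polynomial $P$ of degree $N$ with all zeros on $\Gamma$
satisfies $P(z)=f(z)+O(z^{n+1})$ as $z\to0$.
\end{proposition}

\begin{proof}
Write $g(z)=\sum_{k\ge1}g_kz^k$ near $0$. We seek $P(z)=f(0)\prod_j(1-z/z_j)$, and we require that
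\begin{equation}\label{target}
\sum_{j=1}^Nz_j^{-k}=-kg_k=\frac1{2\pi i}\int_{\Gamma_{1/n}}(z^{-k})'g(z)\,dz\qquad(1\le k\le n).
\end{equation}

Let $\Sigma$ be the simplex of probability vectors $\lambda=(\lambda_1,\dots,\lambda_Q)$. For
$\lambda\in\Sigma$, let $\iota$ be the nondecreasing step function on $[0,N]$ that takes the value
$v$ on an interval of length $N\lambda_v$. Define
$$
z_j(\lambda)=\gamma\Big(\int_{j-1}^j\iota(s)\,ds\Big)\qquad(1\le j\le N).
$$
These points lie on $\Gamma$ and depend continuously on $\lambda$. Let $\alpha_j$ and $\beta_j$ be
the least and greatest values of $\iota$ on $(j-1,j)$. They are integers, and
$\beta_j\le\alpha_{j+1}$. The arc $\gamma([\alpha_j,\beta_j])$ contains $z_j(\lambda)$, and it also
contains $\gamma(\iota(s))$ for $j-1<s<j$. For $h\in\re\mathcal V_n$ we therefore have
\begin{equation}\label{rounding}
\Big|\sum_{j=1}^Nh(z_j(\lambda))-N\sum_{v=1}^Q\lambda_vh(\gamma(v))\Big|
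\le\sum_{j=1}^N\osc\big(h;\gamma([\alpha_j,\beta_j])\big)\le V(h).
\end{equation}

Let $e_k(\lambda)=\sum_jz_j(\lambda)^{-k}+kg_k$ be the error in \eqref{target}, and put
$$
p_\lambda(z)=-\sum_{k=1}^n\overline{e_k(\lambda)}\,z^{-k},\qquad h_\lambda=\re p_\lambda.
$$
Let $x(\lambda)\in\mathbb R^Q$ have coordinates $h_\lambda(\gamma(v))$. The map sending $\lambda$ to
the point of $\Sigma$ nearest to $\lambda+x(\lambda)$ is continuous, so by Brouwer's theorem it has a
fixed point $\lambda$. At this point $x(\lambda)\cdot(\lambda'-\lambda)\le0$ for all
$\lambda'\in\Sigma$, which means that $\sum_v\lambda_vh_\lambda(\gamma(v))=H(h_\lambda)$. Now
\eqref{rounding} and Proposition \ref{onesided} give, for a suitable $C_0$,
\begin{align*}
-\sum_{k=1}^n|e_k(\lambda)|^2
&=\sum_{j=1}^Nh_\lambda(z_j(\lambda))-\re\frac1{2\pi i}\int_{\Gamma_{1/n}}p_\lambda'(z)g(z)\,dz\\
&\ge\Big(N-\frac{C_0(1+\|g\|)}{m(1/n)}\Big)H(h_\lambda)\ \ge\ 0.
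\end{align*}
Hence every $e_k(\lambda)$ is zero, as required.
\end{proof}

\section{Where the zeros must lie.}

We turn to the lower bound. In this section $b_j$, $d_{jl}$ and $J_l$ are those of Lemma
\ref{poisson} with $t=3/M$, and $\Phi=\Phi_{3/M}$. Choose $\xi_l\in J_l$, and put
$$
F_l(z)=\frac{\Phi(z)+\xi_l}{\Phi(z)-\xi_l}.
$$
This function is holomorphic with positive real part outside $\Gamma_{3/M}$, and $F_l(\infty)=1$. By
\eqref{kernel},
\begin{equation}\label{Fsize}
\re F_l\asymp b_j/d_{jl}^2\qquad\text{on the $j$th pieces of $\Gamma$ and of $\Gamma_{2/M}$}.
\end{equation}
Positivity gives $|F_l'(z)|\le2\re F_l(z)/\dist(z,\Gamma_{3/M})$. With \eqref{distances} and
\eqref{koebe}, this shows that
\begin{equation}\label{Fprime}
\int_{j\text{th piece of }\Gamma_{2/M}}|F_l'(z)|\,|dz|\ll b_j/d_{jl}^2.
\end{equation}
These kernels determine the local size of a positive measure.

\begin{lemma}\label{detect}
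There is a constant $L_0$, depending only on $\Gamma$, such that every positive measure $\sigma$ on
$\Gamma$ with $\frac12\le\int\re F_l\,d\sigma\le2$ for all $l$ satisfies
$$
\sigma(I_l)\ll b_l\qquad\text{and}\qquad\sum_{j:\ \langle j-l\rangle<L_0}\sigma(I_j)\gg b_l
$$
for all $l$. Consequently $\mu_l\asymp b_l$.
\end{lemma}

\begin{proof}
The first bound holds because $\re F_l\gg1/b_l$ on $I_l$. By this bound, \eqref{Fsize} and
\eqref{tails}, the pieces with $\langle j-l\rangle\ge L_0$ contribute $O(L_0^{-a})$ to
$\int\re F_l\,d\sigma$. Fix $L_0$ so that this is at most $1/4$. The other pieces then contribute at
least $1/4$, and on them $\re F_l\ll1/b_l$. This gives the second bound. Finally
$\int\re F_l\,d\mu=1$, so we may take $\sigma=\mu$ and use \eqref{slow}.
\end{proof}

We now show that the zeros of a very accurate approximation satisfy the hypothesis of this lemma.

\begin{proposition}\label{equi}
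Let $f$ be as in Theorem \ref{thm1}, let $0<r<1/4$, and let $\ell$ be a positive integer. There is a
constant $A$ such that the following holds for all large $N$, with $M=\ell\lceil R(N)\rceil$. Suppose
that $P$ has degree $N$, that its zeros lie on $\Gamma$, and that
$$
|P(\psi(\zeta))-f(\psi(\zeta))|\le e^{-AM}\qquad(|\zeta|\le2r).
$$
If $\nu$ is the counting measure of the zeros, then $\frac12\le\frac1N\int\re F_l\,d\nu\le2$ for all
$l$.
\end{proposition}

\begin{proof}
In this proof the constants in $\lesssim$ and $O(\cdot)$ may depend also on $f$, $r$ and $\ell$, but
not on $A$, $N$ or $P$. By Lemma \ref{detect}, \eqref{mdouble} and \eqref{inverse}, we have
$1\lesssim Nb_j$ for all $j$. Define
$$
\Lambda=\max_j\frac{\nu(I_j)}{Nb_j}.
$$
Since $\sum_jb_j=1$, we have $\Lambda\ge1$. Put $c_1=1/(2\log(1/r))<1$, and assume that
$A\ge1/c_1$. Let $u$ be the branch of $\log(P/f)$ in $D$ that is small near $0$. Our first aim is the
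estimate
\begin{equation}\label{usmall}
|u(z)|\lesssim e^{-2c_1A}\Lambda Nb_j\qquad\text{on the $j$th piece of $\Gamma_{2/M}$}.
\end{equation}

To suppress the effect of distant zeros we begin with a high derivative. Fix an integer $k$ with
$ak\ge2+1/a$. Cauchy's estimates give
\begin{equation}\label{inner}
|u^{(v)}(\psi(\zeta))|\lesssim e^{-AM}\qquad(|\zeta|\le r,\ 0\le v\le k).
\end{equation}
On the $j$th piece of $\Gamma_{1/M}$, \eqref{distances} and Lemma \ref{poisson}(i) give
$$
|u^{(k)}(z)|\lesssim\sum_l\frac{\nu(I_l)}{\langle j-l\rangle^{ak}\rho_j^k}+\frac{\|g\|}{\rho_j^k}
\lesssim Y_j,\qquad\text{where}\qquad Y_j=\frac{\Lambda Nb_j}{\rho_j^k}.
$$
Note that $1\lesssim Y_j$, and that $\log(Y_l/Y_j)=O(1+\log\langle j-l\rangle)$.

We apply the maximum principle to $\log|u^{(k)}\circ\psi|$ in the annulus $r<|\zeta|<1-1/M$. Let
$\zeta$ lie on the $j$th piece of the circle of radius $1-s/M$, with $2\le s\le(1-r)M$. Seen from
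$\zeta$, the inner circle has harmonic measure
$$
\theta=\frac{\log(1-1/M)-\log(1-s/M)}{\log(1-1/M)-\log r}\ge\frac{c_1s}M.
$$
On the outer circle, harmonic measure is at most that of the full disk. The pieces with
$\langle j-l\rangle\ge L$ therefore have measure $O(s/L)$, and the integral of
$\log\langle j-l\rangle$ is $O(\log s)$. It follows that
\begin{align*}
\log|u^{(k)}(\psi(\zeta))|&\le-\theta AM+(1-\theta)\log Y_j+O(\log s)\\
&\le-c_1As+\log Y_j+O(\log s).
\end{align*}
This is the case $v=k$ of the bound
\begin{equation}\label{descend}
|u^{(v)}(\psi(\zeta))|\lesssim\Lambda Nb_j\,\rho_j^{-v}s^{O(1)}e^{-c_1As}.
\end{equation}
To pass from $v$ to $v-1$, integrate along the radius from the inner circle out to $\zeta$. By
\eqref{koebe} the length element on the image of this radius is $O(\rho_js^{1/a})\,ds$, so the
integral satisfies \eqref{descend} with $v-1$ in place of $v$. By \eqref{inner} so does the initial
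value, since $c_1s\le M$. After $k$ steps we reach $v=0$, and taking $s=2$ proves \eqref{usmall}.

Now apply Lemma \ref{identity} to $F_l$ on $\Gamma_{2/M}$. Constants do not affect the integral, so we
may replace $\log P$ by $u+g-g(\psi(\zeta_l))$. By \eqref{Fprime}, \eqref{usmall} and \eqref{tails},
the contribution of $u$ is
$$
\lesssim e^{-2c_1A}\Lambda N\sum_jb_j^2/d_{jl}^2\lesssim e^{-2c_1A}\Lambda N.
$$
For the other term, fix $L$. The pieces with $\langle j-l\rangle\ge L$ contribute $O(L^{-a}/b_l)$ by
\eqref{tails}. On the remaining pieces $g-g(\psi(\zeta_l))$ tends to zero as $N\to\infty$, uniformly
in $l$, because $g\circ\psi$ is continuous on the closed disk. As $L$ is arbitrary, the total is
$o(1/b_l)$, which is $o(N)$. Thus, uniformly in $l$ and $P$,
\begin{equation}\label{bootstrap}
\Big|\frac1N\int\re F_l\,d\nu-1\Big|\le C_1e^{-2c_1A}\Lambda+o(1),
\end{equation}
with $C_1$ independent of $A$.

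For an index $l$ at which $\Lambda$ is attained, \eqref{Fsize} gives
$\frac1N\int\re F_l\,d\nu\ge c_2\Lambda$, where $c_2>0$ depends only on $\Gamma$. Choose $A$ so that
$C_1e^{-2c_1A}\le c_2/10$. Then \eqref{bootstrap} forces $\Lambda\le2/c_2$ for large $N$. The right
side of \eqref{bootstrap} is now at most $1/5+o(1)$, and the proposition follows.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}.}

We begin with the upper bound in Theorem \ref{thm1}. Fix an integer $k\ge C_0(1+\|g\|)$, and take
$n=\lfloor R(N)/k\rfloor$. By \eqref{mdouble} and \eqref{inverse} we have $m(1/n)\ge k/N$, so
Proposition \ref{construct} supplies a polynomial $P$ for which $\log(P/f)$ vanishes to order at
least $n+1$ at $0$. Choose $r_1<r_2<1$ with $E\subset\psi(\{|\zeta|\le r_1\})$. On the compact set
$\psi(\{|\zeta|\le r_2\})$ each $\log(1-z/z_j)$ is bounded independently of $z_j\in\Gamma$, and so
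$\log(P/f)=O(N)$ there. Schwarz's lemma gives $\log(P/f)=O(N(r_1/r_2)^n)$ on $E$. Since
$R(N)\gg N^a$, the factor $N$ may be absorbed, and the upper bound follows.

For the lower bound we may suppose that $0$ is an interior point of $E$. Indeed, by Harnack's
inequality, moving the origin changes $\omega$, and hence $R(N)$, by at most a bounded factor. Choose
$r<1/4$ with $\psi(\{|\zeta|\le2r\})\subset E$. Let $\ell$ be a positive integer, and take $A$ and $M$
from Proposition \ref{equi}. Suppose that $\varepsilon_N(f,E)<e^{-AM}$ for some large $N$. Then there
is a polynomial $P$ as in that proposition, and Lemma \ref{detect} applies to $\sigma=\nu/N$.

Choose a piece $I_l$ that meets an arc attaining the minimum $m(1/M)$. By \eqref{qs},
\eqref{mdouble} and \eqref{inverse},
$$
\mu_l\ll m(1/M)\le\frac1{\ell N}.
$$
The second bound of Lemma \ref{detect} shows that some $I_j$ with $\langle j-l\rangle<L_0$ contains a
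zero. The first bound then gives
$$
1\le\nu(I_j)\ll Nb_j\ll N\mu_l\ll1/\ell.
$$
The constants here do not depend on $\ell$, so we have a contradiction once $\ell$ is fixed large
enough. For this $\ell$ we conclude that $\varepsilon_N(f,E)\ge e^{-AM}$ for all large $N$, which
completes the proof of Theorem \ref{thm1}.

In Theorem \ref{thm2} it suffices to treat large $n$, since the constants can then be adjusted. The
existence statement is Proposition \ref{construct} with $f=1$. Conversely, suppose that \eqref{system}
holds, and put $P(z)=\prod_j(1-z/z_j)$. Then $P(z)=1+O(z^{n+1})$, so $N>n$ is large. The Taylor series
of $\log P$ shows that $|\log P(z)|\le N2^{-n}$ for $|z|\le\frac12\dist(0,\Gamma)$. Comparing this with
the lower bound in Theorem \ref{thm1}, we get $n\ll R(N)+\log N\ll R(N)$. By \eqref{inverse} and
\eqref{mdouble} it follows that $1/N=m(1/R(N))\ll m(1/n)$. This proves Theorem \ref{thm2}.

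\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{thm1}, geometric decay is equivalent to $R(N)\gg N$. This certainly holds if
$\omega\le C\mu$. Conversely, any arc $I$ can be covered by $\lceil N\mu(I)\rceil$ arcs of
$\mu$-measure $1/N$, so that $\omega(I)\le\lceil N\mu(I)\rceil/R(N)$. If $R(N)\gg N$, letting
$N\to\infty$ gives $\omega(I)\ll\mu(I)$.

Suppose that $\Gamma$ is convex, or of class $C^{1,\eta}$. Then $|\psi'|$ is bounded below in the unit
disk, and $|(\Phi_0^{-1})'|$ is bounded above outside it. In the first case this follows from the
distortion theorems for convex maps \cite{Pom1}, and in the second from the Kellogg--Warschawski
theorem \cite[Chapter 3]{Pom2}. Hence $\omega(I)\ll\operatorname{length}(I)\ll\mu(I)$, which completes
(i).

At a vertex of a polygon with interior angle $\pi\beta$, the Schwarz--Christoffel formula shows that
the interior and exterior maps behave like powers with exponents $\beta$ and $2-\beta$. At
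$\omega$-distance $s$ from the vertex we therefore have $d\mu/d\omega\asymp s^{\beta/(2-\beta)-1}$.
Away from the vertices this density is bounded above and below. If the largest angle is
$\pi\alpha>\pi$, then $m(\delta)\asymp\delta^{\alpha/(2-\alpha)}$, and \eqref{inverse} gives (ii).
\end{proof}

\smallskip

It may help to see why the two halves of the argument meet. In the construction, rounding a measure
to $N$ equal charges costs about one charge on each piece. Lemma \ref{bernstein} shows that this cost
can be paid as soon as $N\mu_j$ is large for every $j$. In the other direction, Lemma \ref{identity}
and Proposition \ref{equi} show that an accurate approximation has a zero near each piece, but only
$O(N\mu_j)$ zeros on the $j$th. In both halves the deciding quantity is the equilibrium mass of the
lightest piece.

\begin{thebibliography}{99}

\bibitem{Ahlfors} L. V. Ahlfors, \emph{Lectures on Quasiconformal Mappings}, 2nd ed., Amer. Math.
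Soc., Providence, 2006.

\bibitem{AB} V. V. Andrievskii and H.-P. Blatt, \emph{Discrepancy of Signed Measures and Polynomial
Approximation}, Springer, New York, 2002.

\bibitem{AIM} K. Astala, T. Iwaniec and G. Martin, \emph{Elliptic Partial Differential Equations and
Quasiconformal Mappings in the Plane}, Princeton Univ. Press, 2009.

\bibitem{Bernstein} S. N. Bernstein, Sur les formules de quadrature de Cotes et Tchebycheff,
\emph{C. R. Acad. Sci. URSS} \textbf{14} (1937), 323--326.

\bibitem{BRV} A. Bondarenko, D. Radchenko and M. Viazovska, Optimal asymptotic bounds for spherical
designs, \emph{Ann. of Math.} \textbf{178} (2013), 443--452.

\bibitem{Borodin} P. A. Borodin, Approximation by simple partial fractions with constraints on the
poles. II, \emph{Sb. Math.} \textbf{207} (2016), 331--341.

\bibitem{ET} P. Erd\H os and P. Tur\'an, On the distribution of roots of polynomials,
\emph{Ann. of Math.} \textbf{51} (1950), 105--119.

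\bibitem{GP} S. Gilboa and R. Peled, Chebyshev-type quadratures for doubling weights,
\emph{Constr. Approx.} \textbf{45} (2017), 193--216.

\bibitem{Kane} D. M. Kane, Small designs for path-connected spaces and path-connected homogeneous
spaces, \emph{Trans. Amer. Math. Soc.} \textbf{367} (2015), 6387--6414.

\bibitem{Korevaar} J. Korevaar, Asymptotically neutral distributions of electrons and polynomial
approximation, \emph{Ann. of Math.} \textbf{80} (1964), 403--410.

\bibitem{KG} J. Korevaar and T. Geveci, Fields due to electrons on an analytic curve,
\emph{SIAM J. Math. Anal.} \textbf{2} (1971), 445--453.

\bibitem{KK} J. Korevaar and R. A. Kortram, Equilibrium distributions of electrons on smooth plane
conductors, \emph{Indag. Math.} \textbf{45} (1983), 203--219.

\bibitem{KM} J. Korevaar and J. L. H. Meyers, Spherical Faraday cage for the case of equal point
charges and Chebyshev-type quadrature on the sphere, \emph{Integral Transform. Spec. Funct.}
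\textbf{1} (1993), 105--117.

\bibitem{Kov} O. Kovrijkine, Some results related to the Logvinenko--Sereda theorem,
\emph{Proc. Amer. Math. Soc.} \textbf{129} (2001), 3037--3047.

\bibitem{MacLane} G. R. MacLane, Polynomials with zeros on a rectifiable Jordan curve,
\emph{Duke Math. J.} \textbf{16} (1949), 461--477.

\bibitem{Pom1} Ch. Pommerenke, \emph{Univalent Functions}, Vandenhoeck \& Ruprecht, G\"ottingen, 1975.

\bibitem{Pom2} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, Berlin, 1992.

\bibitem{RS} Z. Rubinstein and E. B. Saff, Bounded approximation by polynomials whose zeros lie on a
circle, \emph{Proc. Amer. Math. Soc.} \textbf{29} (1971), 482--486.

\bibitem{Sound} K. Soundararajan, Equidistribution of zeros of polynomials,
\emph{Amer. Math. Monthly} \textbf{126} (2019), 226--236.

\end{thebibliography}

\end{document}
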